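\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand\R{\mathbb{R}}
\newcommand\norm[1]{\|#1\|}
\newcommand\ip[2]{\langle #1,#2\rangle}
\newcommand\Haus{{\sf Haus}}
\DeclareMathOperator{\reach}{{\sf reach}}

\title{Solution Manifolds and the Optimal Convergence Radius\\ of Gradient Descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A solution manifold $M$ is the zero set of a map $\Psi:\R^d\to\R^s$, and one can
find points on it by gradient descent on $\norm{\Psi}^2$. Suppose that the Jacobian
of $\Psi$ has singular values at least $\lambda$ on $M$, and that it is
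$L$-Lipschitz and bounded by $B$ within distance $\lambda/L$ of $M$. Earlier
theorems guarantee convergence from a distance of order $\lambda^2/(LB)$. We prove
linear convergence from every point at distance less than $\lambda/L$, for every
step size $\gamma\le 2/(3B^2)$. The radius is optimal, and so is the constant $2/3$
when $s\ge2$. When $s=1$, the full radius persists over the whole stable range
$\gamma<1/B^2$. When $s\ge 2$ it does not, and we determine the radius within a
factor of four over the rest of that range. We also obtain the optimal Lipschitz
constant of the limit map of the gradient flow and show that this map is stable
under perturbations of $\Psi$.
\end{abstract}

\section{Introduction}

Let $\Psi:\R^d\to\R^s$ be continuously differentiable, with $1\le s\le d$. The set
$$
M=\{x:\Psi(x)=0\},
$$
assumed nonempty, is the solution manifold of the generator $\Psi$. For $s<d$, such
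sets describe partially identified parameters, constrained likelihood spaces, fair
classifiers and density level sets. Chen \cite{Chen} gave a common theory for these
problems and proposed to approximate $M$ by running
\begin{equation}\label{eq:GD}
x_{t+1}=x_t-\gamma\nabla f(x_t),\qquad f(x)=\norm{\Psi(x)}^2,
\end{equation}
from random initial points. We ask how far from $M$ an initial point may be, and
how large the step size $\gamma$ may be.

Three constants enter the answer: a lower bound $\lambda$ for the singular values
of the Jacobian on $M$, a Lipschitz constant $L$ for the Jacobian, and an upper
bound $B$ for its norm. We write
$$
\tau=\lambda/L,\qquad h=\gamma B^2 .
$$
Linear generators show that $h<1$ is needed. The next example shows that no radius
beyond $\tau$ is possible.

\begin{example}[Sphere]\label{ex:sphere}
Write $x=(y,w)\in\R^{d-s+1}\times\R^{s-1}$ and let
$\Psi(x)=(\frac12(1-\norm{y}^2),\,bw)$ with $b\ge1$. Then $M$ is a unit sphere and
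$\lambda=L=\tau=1$. The origin is a stationary point of $f$ at distance exactly
$\tau$ from $M$.
\end{example}

\emph{Main results.} We assume no smoothness beyond a Lipschitz Jacobian.
\begin{enumerate}
\item {\bf Convergence of gradient descent.} If $h\le2/3$, then \eqref{eq:GD}
converges linearly to a point of $M$ whenever $d(x_0,M)<\tau$. If $s=1$, this holds
for all $h<1$. For any $s$ and $2/3<h<1$, it holds within the radius
$\tau\sqrt{(1-h)/(2h-1)}$ (Theorem~\ref{thm:alg}).
\item {\bf Optimality theorem.} The worst-case convergence radius equals $\tau$ if
and only if $s=1$ or $h\le 2/3$. In all other cases, the radius above is within a
factor of four of the truth (Theorem~\ref{thm:opt}).
\item {\bf Convergence of the gradient flow.} The flow converges within the radius
$\tau$, and Example~\ref{ex:sphere} is the slowest case (Theorem~\ref{thm:flow}).
\item {\bf Limit map theorem.} The limit of the flow is a Lipschitz function of the
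initial point, with an optimal constant, and it is stable under perturbations of
the generator (Theorem~\ref{thm:limit}). The stability of these flows was left as
future work in Section 3.1 of \cite{Chen}.
\end{enumerate}

The radius in the linear convergence theorem of \cite{Chen} is at most
$\lambda^2/(8d\norm{\Psi}^*_{\infty,2}\norm{\Psi}^*_{\infty,3})$, where
$\norm{\Psi}^*_{\infty,j}$ bounds $\Psi$ and its partial derivatives up to order
$j$. The same iteration has been studied in overparameterized learning
\cite{OS,LZB,LDBDM}. Oymak and Soltanolkotabi \cite[Theorem 2.1]{OS} require the
singular values to be at least $\alpha$ on a ball of radius
$4\norm{\Psi(x_0)}/\alpha$. Our assumptions guarantee this when
$\norm{\Psi(x_0)}\lesssim\lambda^2/L$, and hence on a tube of radius of order
$\lambda^2/(LB)$. The closest work is that of Liu, Drusvyatskiy, Belkin, Davis and
Ma \cite{LDBDM}. They contract the distance to $M$ by showing that $-\nabla f$ aims
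at the nearest solution, and their Theorem 3.1 again gives a radius of order
$\lambda^2/(LB)$. Our radius is larger by the condition number $B/\lambda$, which
is unbounded when the equations are on different scales. For Newton's method with
$s=d$, the optimal radius $2\lambda/(3L)$ is classical \cite{TW}. We know of no
earlier exact radius for \eqref{eq:GD}.

Tracking the distance to a solution, in place of the value of $f$, is an old idea
\cite{Maruster,HNS}. The classical inequality (see \eqref{eq:fejer} below), applied
at the nearest solution, gives the radius $2\tau(1-h)/(2-h)$. This is below $\tau$
for every positive step size and has the wrong order as $h\to1$. To reach $\tau$,
we combine an integral inequality along normal segments with the fact that a
tangential displacement costs only half as much squared distance as a normal one.

\emph{Outline.} Section~\ref{sec:geom} contains the assumptions and the geometry.
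Section~\ref{sec:MC} treats the flow and the algorithm. Section~\ref{sec:app} applies
the results to estimated generators, and Section~\ref{sec:disc} lists what remains
open. All proofs are in the Appendix.

\emph{Notations.} The symbol $\norm{\cdot}$ is the Euclidean norm of a vector or
the operator norm of a matrix. The Jacobian is $G(x)=\nabla\Psi(x)\in\R^{s\times d}$,
so $\nabla f=2G^T\Psi$. Its $s$-th singular value is $\sigma_{\min}(G(x))$. We write
$U_\delta=\{x:d(x,M)<\delta\}$, and $\Haus$ for the Hausdorff distance.

\section{Geometry of a solution manifold}\label{sec:geom}

\subsection{Assumptions}

Fix $\lambda,L>0$ and $0<\delta\le\tau$. The main case is $\delta=\tau$.
\begin{description}
\item[(D)] $G$ is $L$-Lipschitz on every line segment contained in $U_\delta$.
\item[(F)] $\sigma_{\min}(G(z))\ge\lambda$ for every $z\in M$.
\item[(B)] $\norm{G(x)}\le B$ for every $x\in U_\delta$.
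\end{description}
Assumption (B) is used only to choose the step size. Under (F), $M$ is a closed
$(d-s)$-dimensional submanifold. Its tangent space at $z$ is $\ker G(z)$, and its
normal space is the row space of $G(z)$. Once $z$ is fixed, $v=v_N+v_T$ denotes the
splitting of a vector into normal and tangent parts. Note that
$\norm{G(z)v}\ge\lambda\norm{v_N}$.

\begin{lemma}\label{lem:basic}
Assume (D) and (F). Let $x\in U_\delta$, let $z$ be a nearest point of $M$, and let
$r=\norm{x-z}$. Then $\sigma_{\min}(G(x))\ge\lambda-Lr$ and
$$
\norm{\Psi(x)}\ge r\left(\lambda-\tfrac12Lr\right),\qquad
\ip{\Psi(x)}{G(x)(x-z)}\ge r(\lambda-Lr)\norm{\Psi(x)} .
$$
\end{lemma}

\subsection{Smoothness and stability}

The reach of $M$ is the supremum of the radii $r$ for which every point of $U_r$
has a unique nearest point in $M$ \cite{Federer}.

\begin{proposition}\label{prop:geom}
Assume (D) and (F).
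\begin{enumerate}
\item $\reach(M)\ge\delta$.
\item Let $\tilde\Psi$ be continuous with zero set $\tilde M$, and suppose that
$\norm{\tilde\Psi-\Psi}\le\epsilon<\lambda\delta-\frac12L\delta^2$ on $U_\delta$.
Then
$$
\Haus(\tilde M\cap U_\delta,M)\le\tau-\sqrt{\tau^2-2\epsilon/L}\le 2\epsilon/\lambda .
$$
\end{enumerate}
\end{proposition}

These are sharp forms of the reach and Hausdorff bounds of \cite{Chen}. With
$\delta=\tau$, Example~\ref{ex:sphere} attains both (for the second, subtract
$\epsilon$ from the first equation). We claim no novelty for the arguments. Part 1
is Federer's computation, and related bounds appear in \cite{LT,PS}. Part 2 is the
usual derivation of a Kantorovich-type bound from Brouwer's theorem.

The next lemma measures the cost of a tangential displacement.

\begin{lemma}\label{lem:tangent}
Assume (D) and (F). For all $z\in M$ and $v\in\R^d$,
\begin{equation}\label{eq:tangent}
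(\tau+d(z+v,M))^2\le(\tau+\norm{v_N})^2+\norm{v_T}^2 .
\end{equation}
In particular, if $R=(\norm{v_N}^2+\frac12\norm{v_T}^2)^{1/2}\le\tau$, then
$d(z+v,M)\le R$.
\end{lemma}

\section{Approximating a solution manifold by gradient descent}\label{sec:MC}

The Monte Carlo algorithm of \cite{Chen} draws $x_0$ from a distribution $Q$, runs
\eqref{eq:GD}, and keeps the limit if it lies on $M$. We study the continuous-time
version first.

\subsection{Analysis of the gradient flow}

Let $\pi_x(t)$ solve $\pi_x'=-\nabla f(\pi_x)$ with $\pi_x(0)=x$.

\begin{theorem}[Convergence of gradient flows]\label{thm:flow}
Assume (D) and (F), and let $x\in U_\delta$. The flow exists for all $t\ge0$ and
converges to a point $\pi(x)\in M$. The distance $r_t=d(\pi_x(t),M)$ is
nonincreasing, and
$$
\frac{r_t(2\tau-r_t)}{(\tau-r_t)^2}\le
e^{-2\lambda^2t}\,\frac{r_0(2\tau-r_0)}{(\tau-r_0)^2},\qquad
\int_0^\infty2L\norm{\Psi(\pi_x(t))}\,dt\le\log\frac{\tau}{\tau-r_0}.
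$$
\end{theorem}

Both bounds are equalities in Example~\ref{ex:sphere} when $w=0$ and
$0<\norm y<1$. The second bound controls how far two trajectories can separate.

\begin{theorem}[Limit map theorem]\label{thm:limit}
Assume (F) and that $G$ is $L$-Lipschitz on $\R^d$.
\begin{enumerate}
\item (Lipschitz constant) For $x,y\in U_\tau$,
$$
\norm{\pi(x)-\pi(y)}\le\frac{\tau\,\norm{x-y}}{\sqrt{(\tau-d(x,M))(\tau-d(y,M))}} .
$$
\item (Stability) Let $\tilde\Psi$ satisfy the same assumptions, with Jacobian
$\tilde G$, solution manifold $\tilde M$ and limit map $\tilde\pi$. If $d(x,M)$ and
$d(x,\tilde M)$ are at most $r<\tau$, then
$$
\norm{\pi(x)-\tilde\pi(x)}\le6\left(\frac{\tau}{\tau-r}\right)^3
\left(\Haus(M,\tilde M)+\frac r\lambda\sup_y\norm{\tilde G(y)-G(y)}\right).
$$
\item (Basins) If $\Psi$ is $C^2$, then $\pi:U_\tau\to M$ is a $C^1$ submersion.
Hence $\{x\in U_\tau:\pi(x)=z\}$ is an embedded $s$-dimensional $C^1$ manifold for
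each $z\in M$.
\end{enumerate}
\end{theorem}

At distance $r$ from $M$, part 1 gives the constant $\tau/(\tau-r)$, which is
attained inside the sphere of Example~\ref{ex:sphere}. It is also Federer's
constant for the nearest-point projection onto a set of reach $\tau$
\cite[Theorem 4.8]{Federer}. Part 3 is a version of the local center manifold
theorem of \cite{Chen} on all of $U_\tau$ with one derivative fewer. For smoother
objectives, the differentiability of limit maps is known from \cite{Falconer}; see
also \cite{BCR}.

\subsection{Analysis of the gradient descent algorithm}

Define
$$
\rho(h)=1\quad\text{for }0<h\le\tfrac23,\qquad
\rho(h)=\sqrt{\frac{1-h}{2h-1}}\quad\text{for }\tfrac23<h<1 .
$$
The following is our main theorem.

\begin{theorem}[Linear convergence]\label{thm:alg}
Assume (D), (F) and (B), and let $h=\gamma B^2\in(0,1)$. Let $x_0\in U_\delta$ and
$r=d(x_0,M)$. Suppose that one of the following holds, and define $q<1$ accordingly:
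\begin{enumerate}
\item $h\le2/3$, with $q^2=\big(1+\gamma(\lambda^2-L^2r^2)\big)^{-1}$;
\item $h>2/3$ and $r<\rho(h)\tau$, with
$q^2=1-\gamma(1-h)^2\big(\lambda^2-L^2r^2/\rho(h)^2\big)$;
\item $s=1$, with $q=\max\{2h-1,\ 1-\frac12\gamma(\lambda-Lr)^2\}$.
\end{enumerate}
Then the iterates \eqref{eq:GD} converge to a point $x_\infty\in M$, and for all
$t\ge0$,
$$
d(x_{t+1},M)\le q\,d(x_t,M),\qquad f(x_t)\le B^2r^2q^{2t},\qquad
\norm{x_t-x_\infty}\le\frac{2hr}{1-q}\,q^t .
$$
\end{theorem}

\begin{remark}
The weighted objective $\Psi^T\Lambda\Psi$ of \cite{Chen} is covered by applying
our results to $\Lambda^{1/2}\Psi$. This generator has the constants
$\lambda\Lambda_{\min}^{1/2}$, $L\Lambda_{\max}^{1/2}$ and $B\Lambda_{\max}^{1/2}$,
where $\Lambda_{\min}$ and $\Lambda_{\max}$ are the extreme eigenvalues of $\Lambda$.
\end{remark}

The results of \cite{OS,LDBDM} need assumptions only on a ball. The condition
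number can be removed in that setting too, if we give up the sharp constant.

\begin{proposition}\label{prop:local}
Let $z_0\in M$ satisfy $\sigma_{\min}(G(z_0))\ge\lambda$. Suppose that $G$ is
$L$-Lipschitz and $\norm G\le B$ on the ball of radius $\tau/2$ about $z_0$. If
$0<h\le2/3$ and $\norm{x_0-z_0}\le\tau/8$, then \eqref{eq:GD} converges to a point
of $M$, and
$$
d(x_t,M)^2\le(1-\gamma\lambda^2/4)^t\,d(x_0,M)^2,\qquad
\norm{x_t-z_0}\le2\norm{x_0-z_0}.
$$
\end{proposition}

\subsection{Optimality of the radius and the step size}

One would hope that the radius $\tau$ is valid for all $h<1$, as it is for a single
equation. This fails for every $s\ge2$.

Rescaling $x$ and $\Psi$, we may take $\lambda=L=\tau=1$. For fixed $s\le d$, let
$\rho^*(h)$ be the supremum of all $\delta>0$ (here $\delta>1$ is allowed) with the
following property: for every $\Psi$ and $B$ satisfying (D), (F) and (B), the
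iteration with $\gamma=h/B^2$ converges to a point of $M$ from every
$x_0\in U_\delta$.

\begin{theorem}[Optimality theorem]\label{thm:opt}
Let $0<h<1$ and $\lambda=L=1$.
\begin{enumerate}
\item If $s=1$ or $h\le2/3$, then $\rho^*(h)=1$.
\item If $s\ge2$ and $h>2/3$, then $\rho^*(h)<1$ and
$$
\rho(h)\le\rho^*(h)\le4\sqrt{1-h}\le4\rho(h).
$$
\item Let $s\ge2$ and $0<r<1$. For every $h$ close enough to $1$, there are a
generator satisfying (F), with $G$ $1$-Lipschitz and $\norm G\le B$ on all of
$\R^d$, and a point $x_0$ with $d(x_0,M)=r$, such that the iteration with
$\gamma=h/B^2$ has $d(x_t,M)>2$ for all large $t$.
\end{enumerate}
\end{theorem}

The examples for part 2 use the freedom to choose $\Psi$ outside $U_\delta$. Part 3
shows that the radius still tends to zero as $h\to1$ when the assumptions hold
everywhere. Its mechanism is familiar from the study of large step sizes
\cite{DNL,MV}: oscillation in a stiff direction causes a drift toward lower
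curvature. We arrange for this drift to carry the iterates out of the basin.

\section{Statistical Applications}\label{sec:app}

In moment models and in level set estimation, the algorithm is run on an estimator
$\hat\Psi$. Write $\hat G$, $\hat M$ and $\hat\pi$ for the associated objects, and let
$$
\epsilon_0=\sup_x\norm{\hat\Psi(x)-\Psi(x)},\qquad
\epsilon_1=\sup_x\norm{\hat G(x)-G(x)} .
$$

\begin{corollary}\label{cor:plug}
Assume (F), that $G$ and $\hat G$ are $L$-Lipschitz on $\R^d$, that
$\norm{\hat G}\le B$, and that $\norm\Psi>\epsilon_0$ outside $U_\tau$. Let
$0\le r<\tau$ satisfy $4\epsilon_0/\lambda+\epsilon_1/L\le(\tau-r)/2$. If
$d(x,M)\le r$, then gradient descent on $\norm{\hat\Psi}^2$ from $x$ with
$0<\gamma\le2/(3B^2)$ converges linearly to a point of $\hat M$, and
$$
\norm{\hat\pi(x)-\pi(x)}\le48\left(\frac\tau{\tau-r}\right)^3
\left(\frac{2\epsilon_0}\lambda+\frac{\epsilon_1}L\right).
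$$
\end{corollary}

Thus the Monte Carlo algorithm accepts with probability at least $Q(U_r)$, and $r$
may approach $\tau$ as the estimation error vanishes. If $Q(U_r)=1$, the last bound
also holds for every Wasserstein distance between the laws of $\hat\pi(X)$ and
$\pi(X)$, where $X\sim Q$.

\section{Discussion}\label{sec:disc}

The single length $\lambda/L$ is the optimal guarantee for the reach of $M$, for
the convergence of the flow, and for the convergence of gradient descent with
$h\le2/3$. Two questions remain open, both for $s\ge2$ and $h>2/3$.
\begin{itemize}
\item {\bf The exact radius for large steps.} We determine $\rho^*(h)$ in this range
only within a factor of four.
\item {\bf The threshold under global assumptions.} Suppose that (D) and (B) hold
on all of $\R^d$. The proof of Theorem~\ref{thm:opt} shows that $2/3$ is still the
exact threshold for the iteration to map $U_\tau$ into itself. An iterate that
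leaves $U_\tau$ may return, however. For convergence from all of $U_\tau$, we know
only that the threshold lies in $[2/3,1)$.
\end{itemize}

\appendix
\section{Proofs}

If $G$ is $L$-Lipschitz on the segment $[x,y]$, then
\begin{equation}\label{eq:taylor}
\norm{\Psi(y)-\Psi(x)-G(x)(y-x)}\le\tfrac12L\norm{y-x}^2 .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
The segment $[z,x]$ lies in $U_\delta$, so $\norm{G(x)-G(z)}\le Lr$. This gives the
bound on $\sigma_{\min}$. The vector $x-z$ is normal at $z$, so \eqref{eq:taylor}
at $z$ gives $\norm{\Psi(x)}\ge\lambda r-\frac12Lr^2$. Finally, \eqref{eq:taylor}
at $x$ gives
$\ip{\Psi(x)}{G(x)(x-z)}\ge\norm{\Psi(x)}(\norm{\Psi(x)}-\frac12Lr^2)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:geom}]
{\bf 1.} Let $z,z'$ be nearest points to $x$, at distance $r<\delta$. Since
$\norm{z-z'}\le2r$, the segment $[z,z']$ lies in $U_\delta$. By \eqref{eq:taylor},
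the normal part of $z'-z$ at $z$ has norm at most $\norm{z'-z}^2/(2\tau)$. Hence
$$
0=\norm{z'-z}^2-2\ip{x-z}{z'-z}\ge(1-r/\tau)\norm{z'-z}^2,
$$
and $z=z'$.

{\bf 2.} The number $r_\epsilon=\tau-\sqrt{\tau^2-2\epsilon/L}$ is the smaller root
of $\lambda r-\frac12Lr^2=\epsilon$. It is less than $\delta$ and at most
$2\epsilon/\lambda$. By Lemma~\ref{lem:basic}, each point of $\tilde M\cap U_\delta$
is within $r_\epsilon$ of $M$. Conversely, fix $z\in M$ and let $G(z)^\dagger$ be
the pseudoinverse. For normal $v$ with $\norm v\le r_\epsilon$, the normal vector
$$
v-G(z)^\dagger\tilde\Psi(z+v)=G(z)^\dagger\big(G(z)v-\tilde\Psi(z+v)\big)
$$
has norm at most $(\epsilon+\frac12Lr_\epsilon^2)/\lambda=r_\epsilon$. Brouwer's
theorem gives a fixed point $v$. Since $G(z)^\dagger$ is injective,
$z+v\in\tilde M$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tangent}]
We may assume $v_T\ne0$. Let $w=v_T/\norm{v_T}$, and write
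$$
(\norm{v_T},\ \tau+\norm{v_N})=S(\sin\phi,\ \cos\phi),\qquad
S>\tau,\quad 0<\phi<\pi/2 .
$$
Let $P(x)$ be the orthogonal projection onto $\ker G(x)$. It is locally Lipschitz
on $U_\delta$ by (D) and Lemma~\ref{lem:basic}. Solve $c'=P(c)w/\norm{P(c)w}$ with
$c(0)=z$. The curve $c$ has unit speed and stays in $M$, because $G(c)c'=0$. Let
$\alpha(a)$ be the angle between $w$ and the tangent space at $c(a)$, so that
$\ip{c'}{w}=\norm{P(c)w}=\cos\alpha$.

Suppose that $y,y'\in M$ are close and $\xi$ is a unit tangent vector at $y$. The
normal part of $\xi$ at $y'$ has norm at most
$\norm{G(y')\xi}/\lambda\le\norm{y-y'}/\tau$. By the triangle inequality for
angles, $|\alpha(a)-\alpha(a')|\le\arcsin(|a-a'|/\tau)$ for close $a,a'$.
Subdividing $[0,a]$ gives $\alpha(a)\le a/\tau$. As $M$ is closed, the curve
therefore exists on $[0,\tau\phi]$.

The quantity $\ip{c(a)-z}{w}=\int_0^a\cos\alpha$ is at least $\tau\sin\phi$ at
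$a=\tau\phi$, so it equals $\tau\sin\phi$ at some $a\le\tau\phi$. For that $a$, the
part of $c(a)-z$ orthogonal to $w$ has norm at most
$\int_0^a\sin\alpha\le\tau(1-\cos\phi)$. Thus
$$
\norm{z+v-c(a)}^2\le(\norm{v_T}-\tau\sin\phi)^2+(\norm{v_N}+\tau-\tau\cos\phi)^2
=(S-\tau)^2,
$$
which proves \eqref{eq:tangent}. If $R\le\tau$, then $\norm{v_N}\le R\le\tau$ and
$$
\norm{v_T}^2=2(R-\norm{v_N})(R+\norm{v_N})
\le(R-\norm{v_N})(2\tau+R+\norm{v_N})=(\tau+R)^2-(\tau+\norm{v_N})^2 .
$$
Hence $S\le\tau+R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flow}]
The field $\nabla f$ is locally Lipschitz on $U_\delta$. We may assume $x\notin M$,
and then $r_t>0$ by uniqueness. The function $r_t$ is locally Lipschitz. At a time
$t$ of differentiability, let $z$ be nearest to $\pi_x(t)$. Since
$r_u\le\norm{\pi_x(u)-z}$ with equality at $u=t$, the two sides have the same
derivative there. Lemma~\ref{lem:basic} gives
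\begin{equation}\label{eq:rdot}
r_t'\le-2L(\tau-r_t)\norm{\Psi(\pi_x(t))}\le-L^2r_t(2\tau-r_t)(\tau-r_t).
\end{equation}
So $r_t\le r_0$. Along the flow,
$$
\frac{d}{dt}\norm\Psi=-\frac{2\norm{G^T\Psi}^2}{\norm\Psi}
\le-(\lambda-Lr_0)\norm{\pi_x'} ,
$$
so the trajectory has length at most $\norm{\Psi(x)}/(\lambda-Lr_0)$. It therefore
stays in a compact subset of $U_\delta$, exists for all time, and converges.

The function $E(r)=r(2\tau-r)/(\tau-r)^2$ has derivative $2\tau^2/(\tau-r)^3$. Thus
\eqref{eq:rdot} gives $\frac d{dt}E(r_t)\le-2\lambda^2E(r_t)$. This proves the first
bound and shows that the limit lies on $M$. For the second bound, divide the first
inequality of \eqref{eq:rdot} by $\tau-r_t$ and integrate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Let $\Phi$ be a generator with an $L$-Lipschitz Jacobian. Put $E=\tilde\Psi-\Phi$
and suppose that $\norm{\nabla E}\le\epsilon$. Let $u_t$ and $y_t$ be gradient flows
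of $\norm\Phi^2$ and $\norm{\tilde\Psi}^2$. Put $D=\norm{u-y}$ and
$v=\Phi(u)-\Phi(y)$. By \eqref{eq:taylor},
$$
\norm{\nabla\Phi(u)(u-y)-v}\le\tfrac12LD^2,\qquad
\norm{\tilde G(y)(u-y)-v}\le\tfrac12LD^2+\epsilon D .
$$
Also $-4\ip{\Phi(u)-\tilde\Psi(y)}{v}=-4\ip{v-E(y)}{v}\le\norm{E(y)}^2$. Therefore
\begin{equation}\label{eq:compare}
\begin{aligned}
(D^2)'&=-4\ip{\Phi(u)}{\nabla\Phi(u)(u-y)}+4\ip{\tilde\Psi(y)}{\tilde G(y)(u-y)}\\
&\le2L\big(\norm{\Phi(u)}+\norm{\tilde\Psi(y)}\big)D^2
+\norm{E(y)}^2+4\epsilon D\norm{\tilde\Psi(y)} .
\end{aligned}
\end{equation}

{\bf 1. Lipschitz constant.} Take $\Phi=\tilde\Psi=\Psi$ and $\epsilon=0$.
Gr\"onwall's inequality and the integral bound of Theorem~\ref{thm:flow} give the
stated bound for $\norm{\pi_x(t)-\pi_y(t)}$ at every $t$, and hence in the limit.

{\bf 2. Stability.} The term $\norm{E(y)}^2$ need not be integrable in time if
$\Phi=\Psi$, so we first translate $\Psi$. Let $y_0=x$, so that
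$y_\infty=\tilde\pi(x)$. Choose $a$ with $y_\infty+a\in M$ and
$\norm a\le H=\Haus(M,\tilde M)$. Take $\Phi=\Psi(\cdot+a)$ and $u_t=\pi_x(t)-a$.
Then $D_0\le H$ and $E(y_\infty)=0$. We may take $\epsilon=\epsilon_1+LH$, where
$\epsilon_1=\sup\norm{\tilde G-G}$.

Put $K=\tau/(\tau-r)$ and $\tilde r_t=d(y_t,\tilde M)$. By \eqref{eq:rdot},
$\tilde r_t'\le-2\lambda\norm{\tilde\Psi(y_t)}/K$ and
$\tilde r_t'\le-\lambda^2\tilde r_t/K$. Hence
$$
\int_0^\infty\norm{\tilde\Psi(y_t)}\,dt\le\frac{Kr}{2\lambda},\qquad
\int_0^\infty\tilde r_t^2\,dt\le\frac{Kr^2}{2\lambda^2}.
$$
Part 1, applied to $y_t$ and its nearest point in $\tilde M$, gives
$\norm{y_t-y_\infty}\le(1+\sqrt K)\tilde r_t$. Thus
$\norm{E(y_t)}^2\le4K\epsilon^2\tilde r_t^2$. Let $A=\epsilon r/\lambda$ and
$D_*=\sup_tD_t$, which is finite because both flows converge. Gr\"onwall's
inequality in \eqref{eq:compare} gives
$$
D_*^2\le K^2(H^2+2K^2A^2+2KAD_*),
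$$
so $D_*\le KH+4K^3A$. Since $A\le H+r\epsilon_1/\lambda$,
$$
\norm{\pi(x)-\tilde\pi(x)}\le H+D_*\le6K^3(H+r\epsilon_1/\lambda).
$$

{\bf 3. Basins.} Let $x$ range over a compact subset of $U_\tau$; all estimates
below are uniform in $x$. By Theorem~\ref{thm:flow} and its proof, the trajectories
stay in a bounded set on which $\sigma_{\min}(G)$ is bounded below, and $\Psi$ and
$\pi_x'$ decay exponentially along them. The derivative $J_t$ of $x\mapsto\pi_x(t)$
is bounded by the proof of part 1. With $Y=GJ$,
$$
J'=-2G^TY-2\sum_i\Psi_i\,\nabla^2\Psi_i\,J,\qquad Y'=-2GG^TY+O(e^{-ct})
$$
for some $c>0$. So $Y$ decays exponentially, and then so does $J'$. Hence $J_t$
converges locally uniformly and $\pi$ is $C^1$. Since $\pi$ is the identity on $M$,
it is a submersion near $M$. Since $\pi(x)=\pi(\pi_x(t))$ and $J_t$ is invertible,
it is a submersion on all of $U_\tau$.
\end{proof}

The constant $2/3$ in Theorem~\ref{thm:alg} comes from the following inequality.

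\begin{lemma}\label{lem:path}
If $k:[0,1]\to\R^s$ is Lipschitz and $\bar k=\int_0^1k$, then
$$
\ip{\bar k}{k(1)}\ge\frac23\norm{k(1)}^2
+\frac14\left(\norm{k(0)}^2-\int_0^1\norm{k'}^2\right).
$$
\end{lemma}

\begin{proof}
We have $\int_0^1k'=k(1)-k(0)$ and $\int_0^1ak'(a)\,da=k(1)-\bar k$. Expanding the
square gives
$$
0\le\int_0^1\norm{k'(a)-2ak(1)+k(0)}^2da
=\int_0^1\norm{k'}^2+4\ip{\bar k}{k(1)}-\frac83\norm{k(1)}^2-\norm{k(0)}^2 .
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
It suffices to prove $d(x_1,M)\le qr$. Indeed, $q$ is nondecreasing in $r$, so the
estimate can be iterated. By (B), $\norm{\Psi(x_t)}\le B\,d(x_t,M)$ and
$\norm{x_{t+1}-x_t}\le2h\,d(x_t,M)$, and the other claims follow.

Assume $r>0$. Let $z\in M$ be nearest to $x_0$, and split all vectors at $z$. Put
$$
e=x_0-z,\qquad \ell=Lr,\qquad G_a=G(z+ae),\qquad
\bar G=\int_0^1G_a\,da,\qquad W=G_1^T\bar G .
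$$
Then $e$ is normal, $\Psi(x_0)=\bar Ge$, and the step is
$\Delta=x_0-x_1=2\gamma We$. We have $\norm W\le B^2$ and
$\norm{G_1-\bar G}\le\ell/2$. Since
$W-W^T=(G_1-\bar G)^T\bar G-\bar G^T(G_1-\bar G)$, we also have
$\norm{W-W^T}\le B\ell$.

{\bf Cases 1 and 2.} Let $\rho=\rho(h)$ and
$\beta=\max\{0,(3h-2)/(2-h)\}\in[0,1)$. Thus $\beta=0$ in case 1. Direct
computation gives
\begin{equation}\label{eq:beta}
h\le\frac{2(1+\beta)}{3+\beta},\qquad 1+\frac{4\beta}{1-\beta}=\frac1{\rho^2}.
\end{equation}
In view of Lemma~\ref{lem:tangent}, we aim to bound
$R^2=\norm{e-\Delta_N}^2+\frac12\norm{\Delta_T}^2$. Split $e=\omega+\zeta$, where
$$
\zeta=\frac{\Delta_N+\Delta_T/\sqrt2}{1+\beta}.
$$
Lemma~\ref{lem:path}, applied to $k(a)=G_a\omega$, gives
\begin{equation}\label{eq:a}
\ip{W\omega}{\omega}\ge\tfrac23\norm{G_1\omega}^2
+\tfrac14\big(\lambda^2\norm{\omega_N}^2-\ell^2\norm\omega^2\big).
\end{equation}
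We bound the cross term $\ip{W\zeta}{\omega}=\ip{\bar G\zeta}{G_1\omega}$ in two
ways. First, by Young's inequality,
\begin{equation}\label{eq:b}
(1-\beta)\ip{W\zeta}{\omega}\ge-\tfrac23\norm{G_1\omega}^2
-\tfrac38(1-\beta)^2B^2\norm\zeta^2 .
\end{equation}
Second,
\begin{equation}\label{eq:c}
\begin{aligned}
\ip{W\zeta}{\omega}
&=\ip{\zeta}{We}-\ip{\zeta}{W\zeta}+\ip{\zeta}{(W^T-W)\omega}\\
&\ge\frac{\ip\zeta\Delta}{2\gamma}-B^2\norm\zeta^2
-\frac{1-\beta}4B^2\norm\zeta^2-\frac{\ell^2}{1-\beta}\norm\omega^2 .
\end{aligned}
\end{equation}
Add \eqref{eq:a}, \eqref{eq:b} and $\beta$ times \eqref{eq:c}, and multiply by
$4\gamma$. The left side becomes $2\ip\Delta\omega$. By \eqref{eq:beta}, the
coefficient of $-\norm\zeta^2$ on the right is
$$
4h\left(\tfrac38(1-\beta)^2+\beta+\tfrac14\beta(1-\beta)\right)
=\tfrac12h(1+\beta)(3+\beta)\le(1+\beta)^2 .
$$
We obtain
$$
2\ip\Delta\omega\ge\gamma\big(\lambda^2\norm{\omega_N}^2-\ell^2\norm\omega^2/\rho^2\big)
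+2\beta\ip\Delta\zeta-(1+\beta)^2\norm\zeta^2 .
$$
Now use the three identities
\begin{align*}
r^2-R^2&=2\ip\Delta\omega+2\ip\Delta\zeta-\norm{\Delta_N}^2-\tfrac12\norm{\Delta_T}^2,\\
2(1+\beta)\ip\Delta\zeta&=2\norm{\Delta_N}^2+\sqrt2\norm{\Delta_T}^2,\\
(1+\beta)^2\norm\zeta^2&=\norm{\Delta_N}^2+\tfrac12\norm{\Delta_T}^2 .
\end{align*}
They give
$$
r^2-R^2\ge\gamma\big(\lambda^2\norm{\omega_N}^2-\ell^2\norm\omega^2/\rho^2\big)
+(\sqrt2-1)\norm{\Delta_T}^2 .
$$
Since $\omega_T=-\zeta_T$ and $\gamma\lambda^2\le h$, \eqref{eq:beta} yields
$$
\gamma\lambda^2\norm{\omega_T}^2\le\frac{h\norm{\Delta_T}^2}{2(1+\beta)^2}
\le\frac13\norm{\Delta_T}^2\le(\sqrt2-1)\norm{\Delta_T}^2 .
$$
Hence $r^2-R^2\ge g\norm\omega^2$, where
$g=\gamma(\lambda^2-\ell^2/\rho^2)\in(0,1)$. In particular $R\le r<\tau$, so
Lemma~\ref{lem:tangent} gives $d(x_1,M)\le R$.

The vector $(1+\beta)\omega-\beta e=e-\Delta_N-\Delta_T/\sqrt2$ has norm $R$.
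Therefore
$$
r^2-R^2\ge g\,\frac{(R-\beta r)^2}{(1+\beta)^2}.
$$
In case 1, this reads $R^2\le r^2/(1+g)$, as required. In case 2, suppose first that
$R\ge(1+\beta)r/2$. Then
$$
1-\frac{R^2}{r^2}\ge g\left(\frac{1-\beta}{2(1+\beta)}\right)^2
=g\left(\frac{1-h}h\right)^2\ge g(1-h)^2 .
$$
Otherwise, $1-R^2/r^2\ge(1-\beta)/2=2(1-h)/(2-h)\ge g(1-h)^2$.

{\bf Case 3.} Let $u=e/r$. Replacing $\Psi$ by $-\Psi$ if needed, we have
$G_0^T=\mu u$ with $\lambda\le\mu\le B$, and $\lambda r/2\le\Psi(x_0)\le Br$. Put
$p=G_1^T$, $\alpha=\ip pu$ and $c=2\gamma\Psi(x_0)$. Then $\Delta=cp$, and
$\gamma\lambda r\le c\le2hr/B$. From $\norm{p-\mu u}\le\ell<\mu$ we get
$\alpha\ge\lambda-\ell$ and $\norm p^2\le2B\alpha$. With $r_1=d(x_1,M)$,
\eqref{eq:tangent} gives
$$
(\tau+r_1)^2\le(\tau+|r-c\alpha|)^2+c^2(\norm p^2-\alpha^2).
$$
If $c\alpha\ge r$, the right side equals
$(\tau-r)^2+2(\tau-r)c\alpha+c^2\norm p^2\le(\tau-r+cB)^2$. So $r_1\le(2h-1)r$.
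If $c\alpha<r$, it equals
$$
(\tau+r)^2-2(\tau+r)c\alpha+c^2\norm p^2\le(\tau+r)^2-2(\tau-r)c\alpha,
$$
because $c^2\norm p^2\le2(cB)c\alpha\le4rc\alpha$. Taking square roots,
$$
r_1\le r-\frac{\tau-r}{\tau+r}\,c\alpha
\le r-\frac{\lambda-\ell}{2\lambda}\,\gamma\lambda r(\lambda-\ell)
=r\left(1-\tfrac12\gamma(\lambda-\ell)^2\right).
$$
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
Let $x_t$ and $z\in M$ lie in the ball. Expanding the square and using
\eqref{eq:taylor} gives the standard estimate for the Landweber iteration
(compare \cite{HNS}):
\begin{equation}\label{eq:fejer}
\norm{x_{t+1}-z}^2\le\norm{x_t-z}^2
-2\gamma\norm{\Psi(x_t)}\big(2(1-h)\norm{\Psi(x_t)}-L\norm{x_t-z}^2\big).
\end{equation}
Put $r_t=d(x_t,M)$ and $D_t=\norm{x_t-z_0}$. Suppose inductively that $r_j\le\tau/8$
and $D_j\le2D_0\le\tau/4$ for all $j\le t$. A nearest point $z$ to $x_j$ is within
$3\tau/8$ of $z_0$. So $\sigma_{\min}(G(z))\ge5\lambda/8$, and as in
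Lemma~\ref{lem:basic}, $\norm{\Psi(x_j)}\ge9\lambda r_j/16$. With this $z$,
\eqref{eq:fejer} gives
$$
r_{j+1}^2\le r_j^2-\tfrac12\gamma\lambda r_j\norm{\Psi(x_j)}
\le(1-\gamma\lambda^2/4)\,r_j^2 .
$$
The first inequality implies $r_j-r_{j+1}\ge\gamma\lambda\norm{\Psi(x_j)}/4$, so
$\sum_{j\le t}2\gamma L\norm{\Psi(x_j)}\le8r_0/\tau\le1$. With $z=z_0$,
\eqref{eq:fejer} gives $D_{j+1}^2\le(1+2\gamma L\norm{\Psi(x_j)})D_j^2$. Hence
$D_{t+1}^2\le\exp(1)D_0^2\le4D_0^2$, which closes the induction. The steps have
length at most $2hr_t$, so the iterates converge to a point of $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
The lower bounds follow from Theorem~\ref{thm:alg}, and Example~\ref{ex:sphere}
shows that the property defining $\rho^*(h)$ fails for every $\delta>1$. This proves
part 1. We give the remaining examples for $s=d=2$, with coordinates $(u,v)$ and
$M=\{0\}$. For general $2\le s\le d$, append the coordinates numbered $3,\dots,s$
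as further components of $\Psi$, and start all additional coordinates at zero.

{\bf Part 2.} Let $\varphi:\R\to\R^2$ satisfy $\varphi(0)=0$ and
$\varphi'(0)=(1,0)$. Suppose that $\varphi'$ is $1$-Lipschitz, that $\varphi''=0$
outside $[0,1]$, and that $\varphi_1'>0$. For $b\ge1$, put
$$
\Psi(u,v)=\varphi(u)+(0,bv).
$$
Then $M=\{0\}$ and (F) holds. Assumptions (D) and (B) hold on all of $\R^2$, with
$B^2=b^2+4$.

Fix $\delta\le1$ and $y\in\R$, and take $x_0=(\sqrt{\delta^2-y^2/b^2},\ y/b)$, which
has norm $\delta$. Put
$$
V=\varphi_2(\delta)+y,\qquad
m=\delta\varphi_2'(\delta)-\varphi_2(\delta)=\int_0^\delta u\varphi_2''(u)\,du .
$$
As $b\to\infty$, we have $\Psi(x_0)\to(\varphi_1(\delta),V)$,
$G(x_0)x_0\to(\delta\varphi_1'(\delta),V+m)$ and $\gamma b^2\to h$. Therefore
\begin{align*}
\frac{\norm{x_1}^2-\delta^2}{4\gamma}
&=\gamma\norm{G(x_0)^T\Psi(x_0)}^2-\ip{\Psi(x_0)}{G(x_0)x_0}\\
&\longrightarrow-(1-h)V^2-mV-\delta\varphi_1(\delta)\varphi_1'(\delta).
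\end{align*}
Choose $y$ so that $V=-m/(2(1-h))$. The limit is then positive provided that
\begin{equation}\label{eq:escape}
m^2>4(1-h)\,\delta\,\varphi_1(\delta)\varphi_1'(\delta).
\end{equation}

Assume \eqref{eq:escape} and fix a large $b$. Moving $x_0$ slightly inward, we get
$\norm{x_0}<\delta<\norm{x_1}$. Choose a small ball about $x_1$, disjoint from
$U_\delta$, on which $\norm{\Psi-\Psi(x_1)}<\norm{\Psi(x_1)}$. Let $0\le\eta\le1$ be
smooth, supported in that ball, and equal to $1$ near $x_1$. The generator
$(1-\eta)\Psi+\eta\Psi(x_1)$ has the same zero set as $\Psi$ and agrees with it on
$U_\delta$. Its iteration from $x_0$ stops at $x_1\notin M$.

It remains to choose $\varphi$. First take $\delta=1$ and
$\varphi''(u)=-(\cos\epsilon u,\ \sin\epsilon u)$ on $[0,1]$. Then $\varphi_1'>0$,
and as $\epsilon\to0$,
$$
m=-\frac\epsilon3+O(\epsilon^3),\qquad\varphi_1(1)=\frac12+O(\epsilon^2),\qquad
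\varphi_1'(1)=\frac{\epsilon^2}6+O(\epsilon^4).
$$
So \eqref{eq:escape} holds for small $\epsilon>0$ if $\frac19>\frac13(1-h)$, that is,
if $h>2/3$. The resulting generator is a counterexample for every radius in
$(\norm{x_0},1]$. Hence $\rho^*(h)\le\norm{x_0}<1$.

Next take $\varphi''=(0,-1)$ on $[0,1]$. Then $m=-\delta^2/2$ and $\varphi_1(u)=u$,
so \eqref{eq:escape} holds whenever $4\sqrt{1-h}<\delta\le1$. Hence
$\rho^*(h)\le4\sqrt{1-h}$.

{\bf Part 3.} Let $\kappa=24/r^2$. Choose a smooth nondecreasing function $p_0$ that
equals $\exp(\kappa u)$ for $u\le4$ and is constant for $u\ge5$. Choose a smooth odd
function $\chi$ with $0\le\chi'\le1$ that equals $v$ on $[-1,1]$ and is constant for
$v\ge2$. Let $p=\epsilon p_0$, with $\epsilon>0$ so small that $p\le1$ and the
gradient and Hessian of $p(u)\chi(v)$ have norm at most $1/2$. Define $\psi$ by
$\psi(0)=0$ and $\psi'(u)=\max\{0,1-|u|/2\}$. For $b=(1-h)^{-1/2}\ge2$, put
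$$
\Psi(u,v)=\big(\psi(u),\ bv-p(u)\chi(v)\big).
$$
Then $M=\{0\}$ and $G(0)=\operatorname{diag}(1,b-p(0))$, so (F) holds. On all of
$\R^2$, $G$ is $1$-Lipschitz and $\norm G^2\le B^2=b^2+2$. The step size is
$\gamma=h/B^2=b^{-2}+O(b^{-4})$.

Start at $(0,r)$. While $|v_t|\le1$, the iteration reads
\begin{align*}
u_{t+1}&=u_t-2\gamma\psi(u_t)\psi'(u_t)+2\gamma(b-p(u_t))p'(u_t)v_t^2,\\
v_{t+1}&=\big(1-2\gamma(b-p(u_t))^2\big)v_t .
\end{align*}
Since $\gamma b^2<1$, $|v_t|$ never increases, so these formulas hold for all $t$.
With $w_t=v_t^2$, we have, uniformly in $t$,
$$
u_{t+1}=u_t+\frac2bp'(u_t)w_t+O(b^{-2}),\qquad
w_{t+1}=w_t-\frac8bp(u_t)w_t+O(b^{-2}).
$$
Up to local errors $O(b^{-2})$, this is Euler's scheme with step $1/b$ for
$$
u'=2p'(u)w,\qquad w'=-8p(u)w,\qquad (u,w)(0)=(0,r^2).
$$
The vector field does not depend on $b$ and is Lipschitz on $\R\times[0,1]$. So the
scheme converges to the solution on bounded time intervals as $b\to\infty$. While
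$u\le4$, the solution conserves $w+4u/\kappa$. Thus $w=r^2(1-u/6)\ge r^2/3$ and
$u'\ge2\epsilon\kappa r^2/3$, and $u$ reaches $3$ in finite time. Hence, for all
large $b$, some iterate has $u_t>2$. From then on $\psi'(u_t)=0$, so $u_t$ is
nondecreasing and $d(x_t,M)>2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:plug}]
We have $\hat M\subset U_\tau$ and $\epsilon_0\le\lambda\tau/8$. So
Proposition~\ref{prop:geom} gives $H=\Haus(\hat M,M)\le2\epsilon_0/\lambda$. Both
generators then satisfy (F) with $\hat\lambda=\lambda-\epsilon_1-LH$. The point $x$
is within $r+H$ of both manifolds, and $\hat\lambda/L-(r+H)\ge(\tau-r)/2$. Apply
Theorem~\ref{thm:alg} and part 2 of Theorem~\ref{thm:limit} with $\hat\lambda$ and
$r+H$ in place of $\lambda$ and $r$, and use $(r+H)/\hat\lambda\le1/L$.
\end{proof}

\end{document}
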